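# Zeta values and eta residues for arbitrary spectral boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary elliptic first-order differential operator on a compact manifold with boundary, with an arbitrary well-posed pseudodifferential boundary projection. We prove that the zeta function is regular at 0 and compute exactly how its value depends on the projection. In the self-adjoint case we prove that the eta function has at most a simple pole at 0, and we compute the residue. It depends only on the boundary condition, and it can be nonzero even for the Atiyah–Patodi–Singer condition in the product case. We also remove the commutation hypothesis from Grubb's formula for the leading logarithmic coefficient of second-order problems.

## 1. Introduction

### 1.1 Setting

Let $X$ be a compact connected manifold of dimension $n\ge2$, with a smooth positive density and boundary $Y\neq\emptyset$. Put $d=n-1$. Let $D$ be an elliptic first-order differential operator between Hermitian bundles $E,E'$, with principal symbol $p$. (The symbol of $-i\partial_j$ is $\xi_j$.)

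Let $x\ge0$ be a collar coordinate, $J=p(dx)|_Y$ and $\gamma u=u|_Y$. We give $Y$ the induced density and $E|_Y$ the metric $\langle |J|\cdot,\cdot\rangle$. In [G03], $J$ is unitary, so this is the original metric.

Let $C$ be the orthogonal Calderón projection onto the boundary values of solutions of $Du=0$. Write $\sigma(\cdot)$ for principal symbols. An orthogonal classical pseudodifferential projection $\Pi$ is *well-posed* [S2] if $\sigma(\Pi)$ maps the range of $\sigma(C)$ bijectively onto the range of $\sigma(\Pi)$. Equivalently, $\|\sigma(\Pi)-\sigma(C)\|<1$. Orthogonality is no restriction, since only $\ker\Pi$ matters.

The realization $D_\Pi$ has domain $\{u\in H^1:\Pi\gamma u=0\}$. We study $\zeta(D_\Pi^*D_\Pi,s)$ and, when $D_\Pi$ is self-adjoint, $\eta(D_\Pi,s)=\sum_{\lambda\ne0}\operatorname{sign}(\lambda)|\lambda|^{-s}$.

A *full symbol* on $Y$ is a classical pseudodifferential operator modulo smoothing operators. Its noncommutative residue is
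$$\operatorname{res}Q=(2\pi)^{-d}\int_Y\int_{|\xi|=1}\operatorname{tr}q_{-d}\,dS(\xi)\,dy .$$
Holomorphic functions of full symbols of order 0 are defined by Cauchy integrals, and $\log$ is the principal branch.

### 1.2 Previous results

Grubb and Seeley [GS] and Grubb [G99] continued these functions meromorphically. Their expansions allow a simple pole of $\zeta$ and a double pole of $\eta$ at 0. Seiler [Se] has given another calculus that yields resolvent trace expansions for projection boundary conditions.

Regularity of $\eta$ at 0 is known for compatible Dirac operators of product type with the Atiyah–Patodi–Singer (APS) condition [DW, M] and its smoothing perturbations [Woj]. For another special family of projections see [BL]. For local conditions see [GiS, GK] and the announcement [GSc].

The strongest general results at $s=0$ that I know are those of Grubb [G03], surveyed in [G05]. She assumes that near $Y$, up to a unitary factor, $D=\partial_x+A+xA_{11}+A_{10}$ with $A$ self-adjoint. She also assumes that **$\sigma(\Pi)$ commutes with $\sigma(A^2)$**. She proves:

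* $\zeta$ is regular at 0.
* Under self-adjointness conditions at $Y$, $\eta$ has at most a simple pole at 0. Its residue and $\zeta(0)+\dim\ker D_\Pi$ are then local, and are unchanged by perturbations of $\Pi$ of order $-n$.
* Under the analogous commutation hypothesis, the leading logarithmic coefficient of a Laplace-type problem is a noncommutative residue.

She does not evaluate the eta residue in general. She expects the order $-n$ to be optimal for its stability.

### 1.3 New results

Theorems 1 and 2 need neither the commutation hypothesis nor any special form of $D$ near $Y$.

**Theorem 1.** *For every $D$ and every well-posed $\Pi$, the function $\zeta(D_\Pi^*D_\Pi,s)$ is regular at $0$. The number*
$$Z(\Pi)=\zeta(D_\Pi^*D_\Pi,0)+\tfrac12(\dim\ker D_\Pi+\dim\ker D_\Pi^*)$$
*satisfies*
$$Z(\Pi)=Z(C)-\tfrac14\operatorname{res}\log\bigl(1-(\Pi-C)^2\bigr).$$

Now let $D$ be formally self-adjoint. Split $E|_Y=E_+\oplus E_-$ according to the sign of $J$, and write $\gamma=(\gamma_+,\gamma_-)$. Every self-adjoint well-posed condition has the form
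$$\gamma_+u=U\gamma_-u,$$
with $U$ a unitary pseudodifferential operator of order 0 (see §4). We write $D_U$ for the realization.

A *Clifford symbol* is a Hermitian symbol $c(\xi)$, linear in $\xi$, with $c(\xi)^2=|\xi|^2$ for a Riemannian metric. Its bundle is then a Clifford module. A *compatible Dirac operator* is $-i\sum c(e^j)\nabla_{e_j}$, where $\nabla$ is a unitary connection for which $c$ is parallel.

Let $W=W^+\oplus W^-$ be a graded Clifford module on $Y$, for any metric, with a compatible connection preserving the grading. Let $B$ be the part of its Dirac operator that maps $W^+$ to $W^-$. We call the full symbol $V_W=B(B^*B)^{-1/2}$ a *Dirac phase*.

For a piecewise smooth path $V_t$ of invertible full symbols of order 0, put
$$\vartheta(V_\bullet)=\operatorname{Im}\int_0^1\operatorname{res}(V_t^{-1}\dot V_t)\,dt .$$

**Theorem 2.** *For every self-adjoint well-posed realization, $\eta(D_U,s)$ has at most a simple pole at $0$. Its residue $\rho(D,U)$ has the following properties.*

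**(a)** *In any smooth family of such problems,*
$$\frac d{dt}\rho(D_t,U_t)=\frac1\pi\operatorname{Im}\operatorname{res}(U_t^{-1}\dot U_t).$$

**(b)** *There are $k\ge1$, a Dirac phase $V_W$, and a path $V_t$ from $V_W\oplus1$ to $U^{\oplus k}\oplus1$, up to bundle isomorphisms. For every such choice,*
$$\rho(D,U)=\frac{\vartheta(V_\bullet)}{\pi k}.$$
*In particular, the residue depends only on $Y$ and the full symbol of $U$, and not on $X$ or $D$.*

**(c)** *Suppose $p$ is a Clifford symbol, and use the Riemannian density. Let $V_W$ be any Dirac phase of the boundary Clifford module $W=E_+\oplus E_-$. Then*
$$\rho(D,U)=\frac1\pi\operatorname{Im}\operatorname{res}\log(iUV_W).$$

**Corollary 3.**

1. *Every self-adjoint well-posed condition has self-adjoint perturbations of order $1-n$ with any prescribed real eta residue. Thus Grubb's order $-n$ is optimal for every such problem.*
2. *If $U$ is a bundle map, then $\eta$ is regular at $0$.*
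3. *$Z(\Pi)=Z(C)$ whenever $\Pi-C$ has order less than $(1-n)/2$. If $n$ is odd and the order is exactly $(1-n)/2$, then $Z(\Pi)>Z(C)$.*

*Proof.* For 1, replace $U$ by $e^{iS}U$, where $S$ is a real multiple of a positive elliptic operator of order $1-n$. By Theorem 2(a), the residue changes by $\pi^{-1}\operatorname{res}S$. For 2, take $W=0$ and a constant path in Theorem 2(b). For 3, Theorem 1 gives $Z(\Pi)-Z(C)=\frac14\operatorname{res}\bigl((\Pi-C)^2\bigr)$ in the stated range of orders. ∎

Section 6 gives a non-compatible Dirac-type operator of product type whose APS eta function has a pole at 0.

Finally, consider the second-order setting of [G03]. The operator $P$ has positive Hermitian principal symbol, and near $Y$ it equals $-\partial_x^2+P'+xP_2+P_1$. Here $P'\ge0$ is a tangential elliptic operator of order 2, and $P_j$ has order $j$. Let $\Pi_1$ and $\Pi_2=1-\Pi_1$ be pseudodifferential projections, not necessarily orthogonal, and let $B$ be a classical operator of order 1 on $Y$. Let $\mathbf P$ be the realization of $P$ with
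$$\Pi_1\gamma u=0,\qquad \Pi_2(\gamma\partial_xu+B\gamma u)=0 .$$

**Theorem 4.** *Assume that $\sigma(\Pi_2)\bigl((\sigma(P')+\mu^2)^{1/2}-\sigma(B)\bigr)$ is invertible on the range of $\sigma(\Pi_2)$ for $\xi\ne0$, $\mu\ge0$. Then $\mathbf P+\mu^2$ is invertible for large $\mu>0$. For every bundle endomorphism $\varphi$ and integer $m>n/2$,*
$$\operatorname{Tr}\varphi(\mathbf P+\mu^2)^{-m}=\sum_{j=0}^na_j\mu^{n-j-2m}+\tfrac14\operatorname{res}(\varphi\Pi_2)\,\mu^{-2m}\log\mu^2+O(\mu^{-2m-1}\log\mu).$$
*For $\varphi=1$ the term $\mu^{-2m}\log\mu^2$ is absent, so $\zeta(\mathbf P,s)$ is regular at $0$.*

The hypothesis follows from Assumptions 2.4 and 2.7 of [G03], but it involves no commutation. We prove expansions only as far as is needed at $s=0$. Complete expansions are the subject of [G99, G03, Se].

**Sources of the methods.** Comparing boundary conditions through a determinant on the boundary follows [SW, Sc1]. The functional $\operatorname{res}\log$ is the residue determinant, studied in [Sc2]. Reducing an eta residue to Dirac operators by K-theory goes back to [APS, Gi]. The linearization in §8 is modelled on [AB].

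## 2. Quoted results

We use standard topological K-theory and the following facts.

**(Q1)** The residue is a trace. It vanishes on bundle maps, and $\operatorname{res}Q^*=\overline{\operatorname{res}Q}$. It vanishes on pseudodifferential projections ([W]; see also [G03, (4.27)]).

**(Q2)** A parameter-elliptic *differential* boundary problem with parameter $\mu\geq0$ is invertible for large $\mu$. Its inverse $(R(\mu),K(\mu))$ lies in the strongly polyhomogeneous Boutet de Monvel calculus, in which $\mu$ is an extra covariable [S1, G96, G01]. In the cases used here, $R=Q_++G$ with $G$ singular Green of class 0.

This calculus is closed under composition and under the normal trace $\operatorname{tr}_n$. Traces of elements of order less than $-n$ have expansions in pure powers of $\mu$, obtained by integrating the homogeneous symbol terms. The constructions depend smoothly on further parameters.

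We write $^\circ$ for setting $\mu=0$ in all homogeneous terms. This operation respects the composition formulas. Thus $(R^\circ,K^\circ)$ is a parametrix of the problem at $\mu=0$.

**(Q3)** For $G$ of class 0, the residue of [FGLS] is
$$\operatorname{res}_X(Q_++G)=(2\pi)^{-n}\int_X\int_{|\xi|=1}\operatorname{tr}q_{-n}+\operatorname{res}(\operatorname{tr}_nG).$$
It satisfies $\operatorname{res}_X(KL)=\operatorname{res}(LK)$ for Poisson operators $K$ and trace operators $L$ of class 0.

**(Q4)** Let $D$ be a compatible Dirac operator whose metric, Clifford structure and connection are products near $Y$. There $D=-iJ(\partial_x+A)$. The APS projection is $\Pi_>(A)$ plus the projection onto a Lagrangian subspace of $\ker A$, and such a subspace exists. For this projection, $\eta$ is regular at 0 [DW, M].

We recall why (Q4) holds. The half-cylinder heat kernel is diagonal in an eigenbasis $\{\psi\}$ of $A$ with $J\psi\perp\psi$, so it contributes nothing to $\operatorname{Tr}De^{-tD^2}$. For odd $n$, the interior contribution is $O(t^{1/2})$ by [BF]; this uses compatibility. For even $n$, the interior coefficients vanish because the local volume element anticommutes with $D$.

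**(Q5)** If $Y$ is oriented and even-dimensional, the signature symbol freely generates $K^0(T^*Y)\otimes\mathbb Q$ over $K^0(Y)\otimes\mathbb Q$ [ABP]. The K-theory of $T^*Y$ is always taken with compact supports.

A change of density on $X$ amounts to conjugating $D$ and $U$ by a positive function. By (Q1), $\operatorname{res}(U^{-1}\dot U)$ is unchanged when $U$ is composed with $t$-dependent bundle isomorphisms. We may therefore let the densities and the bundles $E_\pm$ vary in families.

## 3. A calculus on the boundary

The following classes are a version of Grubb's classes of finite regularity [G96]. Put $\kappa=(1+|\xi|^2+\mu^2)^{1/2}$. Let $\chi(\xi)$ be smooth, zero near 0 and equal to 1 for $|\xi|\ge1$.

A family $Q(\mu)$ on $Y$, defined for large $\mu$, belongs to $\Psi^{a,b}$ if its localized symbols $q$, in all charts (not necessarily connected), have the following property. There are functions $q_j(y,\xi,\mu)$, smooth for $\xi\ne0$, $\mu\ge0$ and homogeneous of degree $a+b-j$ in $(\xi,\mu)$, such that for all indices
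$$|\partial_y^\beta\partial_\xi^\alpha\partial_\mu^kq_j|\lesssim|\xi|^{a-j-|\alpha|}|(\xi,\mu)|^{b-k},$$
$$\Bigl|\partial_y^\beta\partial_\xi^\alpha\partial_\mu^k\Bigl(q-\chi\sum_{j<N}q_j\Bigr)\Bigr|\lesssim\langle\xi\rangle^{a-N-|\alpha|}\kappa^{b-k}.$$

Since $\kappa(\xi+\xi',\mu)\le2\langle\xi'\rangle\kappa(\xi,\mu)$, the usual composition and coordinate-change theorems apply uniformly in $\mu$. Thus
$$\Psi^{a,b}\Psi^{a',b'}\subset\Psi^{a+a',b+b'},\qquad\partial_\mu\Psi^{a,b}\subset\Psi^{a,b-1},\qquad\Psi^{a,b}\subset\Psi^{a-1,b+1}.$$
The map $Q\mapsto Q^\circ=\sum_jq_j(y,\xi,0)$ to full symbols is multiplicative.

A $\mu$-independent classical operator of order $a$ lies in $\Psi^{a,0}$. A strongly polyhomogeneous family $Q$ of order $b$ lies in $\Psi^{0,b}$. For such a family, Taylor's formula gives
$$\sigma(Q)|_{\xi=0}=0\quad\Longrightarrow\quad Q\in\Psi^{1,b-1}.\tag{3.1}$$

The next two lemmas hold uniformly, and with derivatives, in an additional compact parameter $t$.

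**Lemma 3.1.** *Let $Q\in\Psi^{1,-1}$, and suppose $1-q_0$ is invertible for $\xi\ne0$, $\mu\ge0$. Then $1-Q$ is invertible for large $\mu$, and $(1-Q)^{-1}\in1+\Psi^{1,-1}$.*

*Proof.* We have $q_0\to0$ as $\xi/\mu\to0$, so $(1-q_0)^{-1}$ is bounded. Hence $(1-q_0)^{-1}q_0$ satisfies the same estimates as $q_0$. Quantizing it gives $Q'\in\Psi^{1,-1}$ with
$$(1-Q)(1+Q')=1-S,\qquad S\in\Psi^{0,-1}.$$
The same holds with the factors reversed. Since $\|S\|_{L^2\to L^2}=O(\mu^{-1})$, the operator $1-Q$ is invertible for large $\mu$. It is elliptic for fixed $\mu$, so it is invertible on every Sobolev space.

Write
$$(1-S)^{-1}=\sum_{j<4N}S^j+S^{2N}(1-S)^{-1}S^{2N}.$$
For $j\ge1$ we have $S^j\in\Psi^{1-j,-1}$. Also $S^{2N}\in\Psi^{-N,-N}$. So the last term and its $\mu$-derivatives are $O(\mu^{-2N})$ as maps $H^{-N}\to H^N$. Taking $N$ large gives any required remainder estimate. ∎

Until §9, fix $m=n+1$ and put $\delta=\frac1{(m-1)!}(-\partial_\mu)^{m-1}$. Thus $\delta\mu^{-1}=\mu^{-m}$.

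**Lemma 3.2.** (a) *If $Q\in\Psi^{1,-1-l}$ with $l>d$, then*
$$\operatorname{Tr}Q(\mu)=\sum_{j=0}^dc_j\mu^{d-j-l}+O(\mu^{-l-1}\log\mu).$$
*In local charts, $c_j=(2\pi)^{-d}\iint\operatorname{tr}q_j(y,\xi,1)\,d\xi\,dy$.*

(b) *Let $H$ belong to $\Psi^{1,-1}$, or be strongly polyhomogeneous of order $0$. Then the coefficient of $\mu^{-m}$ in $\operatorname{Tr}\delta\partial_\mu H$ is $-\operatorname{res}H^\circ$.*

*Proof.* (a) For $j\le d$, the function $|\xi|^{1-j}$ is integrable near 0. Removing $\chi$ from $\chi q_j$ therefore changes its integral by $O(\mu^{-l-1})$. Homogeneity then gives the displayed terms. The remainder is bounded by a multiple of
$$\int\langle\xi\rangle^{-d}\kappa^{-l-1}d\xi=O(\mu^{-l-1}\log\mu).$$

(b) Let $h$ be the symbol term of degree $-d$. Euler's identity says $\mu\partial_\mu h=-\operatorname{div}_\xi(\xi h)$. The flux of $\xi h$ through $|\xi|=r$ is $O(r)$ as $r\to0$. By homogeneity, it tends to $\int_{|\xi|=1}h(y,\xi,0)\,dS$ as $r\to\infty$. Hence
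$$\int\partial_\mu h\,d\xi=-\mu^{-1}\int_{|\xi|=1}h(y,\xi,0)\,dS.$$
Apply $\delta$, take the fibre trace and integrate in $y$. ∎

The proof of (b) is pointwise in the base. It therefore also applies to strongly polyhomogeneous interior symbols on $X$.

## 4. The resolvent

In §§4–8, $D$ is formally self-adjoint unless stated otherwise. Green's formula reads
$$(Du,v)-(u,Dv)=i\bigl[(\gamma_+u,\gamma_+v)-(\gamma_-u,\gamma_-v)\bigr].\tag{4.1}$$
Put $\epsilon=\operatorname{sign}J$. If $D_\Pi$ is self-adjoint, then $\ker\Pi$ is its own annihilator for this form. This means $\epsilon\Pi\epsilon=1-\Pi$. As in [KL, §2], it follows that
$$\Pi=\frac12\begin{pmatrix}1&-U\\-U^*&1\end{pmatrix},\qquad U\text{ unitary}.\tag{4.2}$$

### A local reference problem

We compare every boundary condition with the local, non-self-adjoint condition $\gamma_+u=0$.

For real $(\xi,\mu)\ne0$ with $\xi\in T_y^*Y$, consider the equation
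$$(\mu+J\partial_x+ip(\xi))v=0\qquad\text{on }x\ge0.$$
It has no purely imaginary characteristic exponent. Since $\mathbb R^n\setminus0$ is connected, its space of decaying solutions has constant dimension. Taking $(\xi,\mu)=(0,\pm1)$ shows that this dimension equals both $\operatorname{rank}E_+$ and $\operatorname{rank}E_-$.

A decaying solution satisfies
$$|v_+(0)|^2-|v_-(0)|^2=2\mu\|v\|^2.$$
For $\mu\ge0$, the map $v\mapsto v_+(0)$ is therefore bijective. Write $v_-(0)=\tau(\xi,\mu)v_+(0)$. Then
$$\|\tau(\xi,\mu)\|<1\ \ (\mu>0),\qquad\tau(\xi,0)\text{ is unitary},\qquad\tau(0,\mu)=0.\tag{4.3}$$

Thus $(\mu+iD,\gamma_+)$ is parameter-elliptic. Let $(R,K)$ be its inverse, and put $T=\gamma_-K$. This family is strongly polyhomogeneous of order 0, with principal symbol $\tau$. By (3.1) and (4.3),
$$T\in\Psi^{1,-1}.$$
This property replaces the commutation hypothesis.

**Lemma 4.1.** *The full symbol $T^\circ$ is unitary. The corresponding full symbol for $-D$ is $(T^\circ)^{-1}$. Modulo smoothing operators,*
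$$C=\frac12\begin{pmatrix}1&T^{\circ*}\\T^\circ&1\end{pmatrix}.\tag{4.4}$$

*Proof.* Work modulo smoothing operators. We have $DK^\circ=0$ and $\gamma_+K^\circ=1$, so (4.1) gives $T^{\circ*}T^\circ=1$. The ranks of $E_\pm$ agree, so $T^\circ$ is unitary. Passing to $-D$ exchanges $E_\pm$ and replaces $K^\circ$ by $K^\circ(T^\circ)^{-1}$.

Let $C'$ be the right side of (4.4). There is a Poisson operator $\mathcal K$ with $D\mathcal K=0$ and $\gamma\mathcal K=C$ [S2]. The identity $R^\circ iD+K^\circ\gamma_+=1$ gives $\mathcal K=K^\circ\gamma_+\mathcal K$. Hence $C'C=C$, and by taking adjoints $CC'=C$. So $C'-C$ is an idempotent with zero principal symbol, and therefore vanishes. ∎

### The critical coefficient

Call an operator $U$ of order 0 from $E_-$ to $E_+$ *admissible* if $\|\sigma(U)\|\le1$ and $1-\sigma(U)\tau(\xi,0)$ is invertible for $\xi\ne0$. For unitary $U$, this is exactly well-posedness of (4.2). We use the notation $D_U$ for every admissible $U$.

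Put $F=1-UT$. By (4.3) and Lemma 3.1, $F$ is invertible for large $\mu$, with $F^{-1}\in\Psi^{0,0}$. For $u=Rf+K\psi$, the condition $\gamma_+u=U\gamma_-u$ becomes $F\psi=U\gamma_-Rf$. Thus
$$(\mu+iD_U)^{-1}=R+KL,\qquad L=F^{-1}U\gamma_-R.$$
Since $\partial_\mu K=-RK$, we have $LK=F^{-1}\partial_\mu F$. Applying $\delta$ and taking traces gives
$$\operatorname{Tr}(\mu+iD_U)^{-m}=\operatorname{Tr}R^m+\operatorname{Tr}\delta(F^{-1}\partial_\mu F).\tag{4.5}$$

To justify the cyclic permutation, note that each term $\partial_\mu^aK\,\partial_\mu^bL$ with $a+b=m-1$ factors as
$$L^2(X)\to H^{b+1/2}(Y)\to H^m(X)\hookrightarrow L^2(X).$$
The last inclusion is trace class.

Now $\delta(F^{-1}\partial_\mu F)\in\Psi^{1,-1-m}$. By (Q2) and Lemma 3.2(a),
$$\operatorname{Tr}(\mu+iD_U)^{-m}=\sum_{j=0}^{n-1}a_j\mu^{n-j-m}+z(D,U)\mu^{-m}+O(\mu^{-m-1}\log\mu).\tag{4.6}$$
This defines $z(D,U)$. It depends on $U$ only through its full symbol.

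**Proposition 4.2.** *Let $U$ be an admissible unitary operator. Then $D_U$ is self-adjoint. At $s=0$, the function $\zeta(D_U^2,s)$ is regular and $\eta(D_U,s)$ has at most a simple pole. Moreover,*
$$z(D,U)=\zeta(D_U^2,0)+\dim\ker D_U-\frac{i\pi}2\operatorname{Res}_{s=0}\eta(D_U,s),$$
*and $z(-D,U^{-1})=\overline{z(D,U)}$.*

*Proof.* By (4.1), $D_U$ is symmetric. Apply the construction above to $(D,U)$ and to $(-D,U^{-1})$. It shows that $\mu\pm iD_U$ are bijective for large $\mu$. So $D_U$ is self-adjoint, and the two expansions (4.6) are complex conjugates.

Put $h=\dim\ker D_U$ and $f_\pm(s)=\sum_{\lambda\ne0}(\pm i\lambda)^{-s}$. These series converge for $\operatorname{Re}s>n$, since the domain lies in $H^1$. For $n<\operatorname{Re}s<m$,
$$f_\pm(s)=\frac{\Gamma(m)}{\Gamma(s)\Gamma(m-s)}\int_0^\infty\mu^{m-1-s}\bigl(\operatorname{Tr}(\mu\pm iD_U)^{-m}-h\mu^{-m}\bigr)d\mu.$$
By (4.6), $f_\pm$ extend meromorphically to $\operatorname{Re}s>-1$. They are regular at 0, with values $z-h$ and $\bar z-h$. All remaining assertions follow from
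$$f_\pm(s)=\cos(\pi s/2)\,\zeta(D_U^2,s/2)\mp i\sin(\pi s/2)\,\eta(D_U,s).\qquad∎$$

We extend the definition of $\rho$ to all admissible unitary *full symbols* by
$$\rho(D,U)=\frac1\pi\operatorname{Im}\bigl(z(-D,U^{-1})-z(D,U)\bigr).\tag{4.7}$$

## 5. Variation formulas

Let $(D_t,U_t)$ be a smooth family with each $U_t$ admissible. After conjugating by unitary automorphisms of $E$, we may assume that $E_\pm$ are independent of $t$.

**Lemma 5.1.** $\quad\dot z(D,U)=\dot z(D,0)-\operatorname{res}\bigl((F^\circ)^{-1}\dot F^\circ\bigr).$

*Proof.* We have
$$\partial_t(F^{-1}\partial_\mu F)-\partial_\mu(F^{-1}\dot F)=[F^{-1}\partial_\mu F,F^{-1}\dot F].$$
After applying $\delta$, the right side is a sum of commutators of total order $-m<-d$. Its trace is therefore zero.

Also $F^{-1}\dot F\in\Psi^{1,-1}$, so Lemma 3.2(b) applies to it. Differentiate (4.5), integrate the resulting uniform expansion in $t$, and compare coefficients of $\mu^{-m}$. ∎

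For an admissible unitary full symbol $U$, define
$$\Phi=-i\log(-UT^\circ).$$
It is self-adjoint, and $\sigma(\Phi)$ has spectrum in $(-\pi,\pi)$. In particular,
$$U_t=-e^{it\Phi}(T^\circ)^{-1},\qquad0\le t\le1,\tag{5.1}$$
joins $-(T^\circ)^{-1}$ to $U$ through admissible unitary full symbols.

### Proof of Theorem 1

First let $D_\Pi=D_U$ be self-adjoint. Apply Lemma 5.1 with $D$ fixed, along the admissible path $tU$. This gives
$$z(D,U)-z(D,0)=-\operatorname{res}\log(1+e^{i\Phi})=-\operatorname{res}\log\cos(\Phi/2)-\tfrac i2\operatorname{res}\Phi.$$
By (4.2) and (4.4),
$$(\Pi-C)^2=\sin^2(\Phi/2)\oplus U^{-1}\sin^2(\Phi/2)U.$$
Taking real parts and using Proposition 4.2, we obtain
$$\zeta(D_\Pi^2,0)+\dim\ker D_\Pi=\operatorname{Re}z(D,0)-\tfrac14\operatorname{res}\log(1-(\Pi-C)^2).\tag{5.2}$$

Now let $D$ and the well-posed projection $\Pi$ be arbitrary. The adjoint $D_\Pi^*$ is a well-posed realization of the formal adjoint [S2, G99]. Hence
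$$\begin{pmatrix}0&D_\Pi^*\\D_\Pi&0\end{pmatrix}$$
is a self-adjoint well-posed realization. The zeta function of its square is $2\zeta(D_\Pi^*D_\Pi,s)$, which is therefore regular at 0.

Its boundary and Calderón projections have the form $\boldsymbol\Pi=\Pi\oplus\Pi'$ and $\mathbf C=C\oplus C'$. By (4.2) and (4.4), its involution $\epsilon$ commutes with $(\boldsymbol\Pi-\mathbf C)^2$ modulo smoothing operators. This involution exchanges $E$ and $E'$, so the full symbols $(\Pi-C)^2$ and $(\Pi'-C')^2$ are conjugate.

Formula (5.2) now shows that
$$2Z(\Pi)+\tfrac12\operatorname{res}\log(1-(\Pi-C)^2)$$
is independent of $\Pi$. Evaluating it at $\Pi=C$ proves Theorem 1. ∎

### Proof of Theorem 2(a)

We prove the formula for all admissible unitary full symbols, with $\rho$ defined by (4.7).

The reference domain is fixed, so $\dot R=-R\,i\dot DR$ and $\dot K=-R\,i\dot DK$. Hence
$$\partial_t\operatorname{Tr}R^m=-m\operatorname{Tr}(i\dot DR^{m+1})=\operatorname{Tr}\delta\partial_\mu(i\dot DR).$$
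The family $i\dot DR$ is strongly polyhomogeneous of order 0 and class 0. Apply Lemma 3.2(b) to its interior symbol and to the normal trace of its singular Green part. The result is
$$\dot z(D,0)=-\operatorname{res}_X(i\dot DR^\circ).\tag{5.3}$$

For the rest of this proof we omit $^\circ$. The reference problem for $-D$ is $(-iD,\gamma_-)$. The first component of its parametrix is $-(R-KT^{-1}\gamma_-R)$. By (5.3) and (Q3),
$$\begin{aligned}\dot z(-D,0)-\dot z(D,0)&=\operatorname{res}_X(i\dot DKT^{-1}\gamma_-R)\\&=\operatorname{res}(T^{-1}\gamma_-R\,i\dot DK)=-\operatorname{res}(T^{-1}\dot T).\end{aligned}$$

For $(-D,U^{-1})$, the counterpart of $F$ is
$$F_-=1-U^{-1}T^{-1}=-U^{-1}FT^{-1}.$$
Thus
$$\operatorname{res}(F_-^{-1}\dot F_-)=\operatorname{res}(F^{-1}\dot F)-\operatorname{res}(U^{-1}\dot U)-\operatorname{res}(T^{-1}\dot T).$$
Insert both identities in Lemma 5.1. The terms containing $T$ cancel, leaving
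$$\dot z(-D,U^{-1})-\dot z(D,U)=\operatorname{res}(U^{-1}\dot U).$$
Taking imaginary parts proves (a). ∎

## 6. Dirac-type operators

### Proof of Theorem 2(c)

Use a geodesic collar and identify $E$ unitarily with the pullback of $E|_Y$. Replace $p(x,y,\xi)$ by $p(\phi(x),y,\xi)$, where $0\le\phi(x)\le x$, $\phi=0$ near 0, and $\phi(x)=x$ outside a small interval. This is a Clifford symbol for a metric that is a product near $Y$. It is uniformly close to $p$ and equals $p$ on $Y$.

Pull back the connection defining $V_W$ to the product collar. Extend it to a compatible connection on $X$ by a partition of unity, and let $D_0$ be the resulting Dirac operator. After identifying the densities, which agree on $Y$, the segment from $D$ to $D_0$ is elliptic. Its symbol on $Y$ is constant. By (a), $\rho(D,U)=\rho(D_0,U)$.

Near $Y$,
$$D_0=\begin{pmatrix}-i\partial_x&B^*\\B&i\partial_x\end{pmatrix},\qquad A=\begin{pmatrix}0&iB^*\\-iB&0\end{pmatrix}.\tag{6.1}$$
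By (4.2), the APS condition has full symbol $U_0=-iV_W^{-1}$. Also $\tau(\xi,0)=-i\sigma(V_W)$. By (Q4), $\rho(D_0,U_0)=0$.

The path $\exp\bigl(t\log(iUV_W)\bigr)U_0$ is unitary and joins $U_0$ to $U$. It has the same principal symbols as (5.1), so it is admissible. Integrating (a) along it proves (c), also for admissible unitary full symbols. ∎

### An APS eta function with a pole

Let $X=[0,1]\times(\mathbb R/2\pi\mathbb Z)^2$. Let $S=-i(s_1\partial_{y_1}+s_2\partial_{y_2})$, where $s_1,s_2$ are Pauli matrices. Choose a smooth real function $\phi$ equal to 1 near $x=0$ and to 0 near $x=1$. For $w\in\mathbb C$, put
$$D^w=\begin{pmatrix}-i\partial_x&S+\bar w\phi(x)\\S+w\phi(x)&i\partial_x\end{pmatrix}.$$
This is a formally self-adjoint Dirac-type operator. Near each end it has product form, with a self-adjoint tangential operator anticommuting with $J$.

**Proposition 6.1.** *With the APS condition, $\operatorname{Res}_{s=0}\eta(D^w,s)=2\operatorname{Im}(w^2)$.*

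*Proof.* Consider $D^{tw}$ for $0\le t\le1$. At $t=0$ the residue vanishes by (Q4). The boundary condition at $x=1$ is constant. At $x=0$, (6.1) gives $U_t=-i|B_t|B_t^{-1}$, where $B_t=S+tw$.

The number $\operatorname{res}(|B_t|^{-1}\partial_t|B_t|)$ is real. Moreover,
$$B_t^{-1}=S^{-1}-twS^{-2}+\cdots,\qquad\operatorname{res}S^{-1}=0,\qquad\operatorname{res}S^{-2}=4\pi.$$
Hence $\operatorname{Im}\operatorname{res}(U_t^{-1}\dot U_t)=4\pi t\operatorname{Im}(w^2)$. Now apply Theorem 2(a). ∎

There is an independent check. The half-cylinder contribution vanishes as in (Q4), so the residue is the integral of the interior residue density of $\operatorname{sign}D^w$. Write $\xi'$ for the torus covariable. Up to a multiple of $\phi''$, the symbol term of degree $-3$ has trace
$$-3\operatorname{Im}(w^2)\,\phi\phi'\,|\xi'|^2|\xi|^{-5}.$$
Its integral over $X\times\{|\xi|=1\}$, multiplied by $(2\pi)^{-3}$, is again $2\operatorname{Im}(w^2)$.

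Regularity in the product case is quoted without a compatibility hypothesis in [G03, Theorem 5.9] and in the arXiv version of [KL, Theorem 3.1]. The example shows that some such hypothesis is needed. Grubb's stability assertion is unaffected.

## 7. A primitive for $\vartheta$

**Proposition 7.1.** *On any closed manifold $Y$ of dimension $d\geq1$, there is a real function $\Theta$ on invertible full symbols of order $0$ with these properties:*

1. *It is additive under direct sums, vanishes on bundle isomorphisms, and is invariant under composition with them.*
2. *$\Theta(V_1)-\Theta(V_0)=\vartheta(V_\bullet)$ for every path.*
3. *It vanishes on every Dirac phase.*

*Proof.* Full symbols lift to finite covers, and residues are multiplied by the degree. By passing to the orientation cover and treating components separately, we may assume that $Y$ is connected and oriented.

*Step 1: $\vartheta$ vanishes on paths between bundle isomorphisms.*

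First consider loops. The one-form $\operatorname{res}(V^{-1}dV)$ is closed, and it is additive under products and direct sums. Full symbols with the same invertible principal symbol are joined by a segment. So the period of a loop depends only on its class in
$$\pi_1GL_\infty(C(S^*Y))\cong K^0(S^*Y).$$
By Bott periodicity, this group is generated by the principal symbols of loops $1+(e^{2\pi it}-1)Q$, with $Q$ a pseudodifferential projection. Their periods are $2\pi i\operatorname{res}Q=0$, by (Q1).

For a general path between bundle isomorphisms, compose and stabilize so that it runs from 1 to an automorphism $g$ of a trivial bundle. Then $[g]\in K^1(Y)$ pulls back to zero on $S^*Y$.

By the Gysin sequence, pullback is injective on odd rational cohomology. Indeed, its kernel is generated by the Euler class, which is zero for odd $d$ and has even top degree otherwise. Thus $[g]$ is torsion.

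Some $g^{\oplus k}\oplus1$ is therefore joined to 1 through bundle automorphisms. On that path $\vartheta=0$. Appending it to $k$ copies of the original path, stabilized, gives a loop. This proves Step 1.

*Step 2: a group of symbols.*

Identify $V$ and $V'$ if, after adding identities and composing with bundle isomorphisms, they are joined by a path with $\vartheta=0$. The classes form an abelian group $\widehat K$ under $\oplus$. To see that inverses exist, use the path
$$\begin{pmatrix}V&0\\0&1\end{pmatrix}\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}\begin{pmatrix}1&0\\0&V^{-1}\end{pmatrix},\qquad0\le t\le\pi/2.$$
It joins $V\oplus V^{-1}$ to a bundle isomorphism and has $\vartheta=0$.

Let $\mathcal N$ be the kernel of the principal symbol map $\widehat K\to K^0(T^*Y)$. If $[V]\in\mathcal N$, there is a path from a bundle isomorphism to $V\oplus1$. Define $\Theta(V)$ to be $\vartheta$ of that path. By Step 1, this is a well-defined homomorphism $\mathcal N\to\mathbb R$.

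Every homomorphic extension to $\widehat K$ has properties 1 and 2. For property 2, consider $V_t\oplus V_0^{-1}$.

*Step 3: the class of $V_W$ is unchanged by deformations of the metric, Clifford structure and connection.*

Let $(g_t,c_t,\nabla_t)$ be such a deformation, with Dirac phases $V_t$, and let $\epsilon$ be the grading. Choose $\phi:[0,1]\to[0,1]$ equal to 1 near 0 and to 0 near 1. On $[0,1]\times Y$, take the metric $dx^2+g_{t\phi(x)}$ and the Clifford symbol $\epsilon\xi_x+c_{t\phi(x)}(\xi)$.

Choose compatible connections, smooth in $t$, that are the pullbacks of $\nabla_t$ and $\nabla_0$ near the two ends. By (Q4), the APS eta residue is zero for every $t$. The boundary full symbol is $-iV_t^{-1}$ at $x=0$ and is constant at $x=1$. Theorem 2(a) gives $\vartheta(V_\bullet)=0$.

We may therefore fix the metric. Reversing the grading gives $V_{W^{\rm op}}=V_W^{-1}$. So the Dirac phases form a subgroup $\mathcal G\subset\widehat K$.

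*Step 4: $\mathcal N\cap\mathcal G$ is torsion.*

Let $\omega$ be the Clifford volume element, normalized to be a self-adjoint involution. If $d$ is odd, it gives an isomorphism $W\cong W^{\rm op}$. Hence $2\mathcal G=0$.

Let $d$ be even. Let $\mathcal M$ be the Grothendieck group of Clifford modules graded by $\omega$. Splitting under $\epsilon\omega$ writes any graded module as $W_1\oplus W_2^{\rm op}$, with both $W_i$ graded by $\omega$. Thus $\mathcal M\to\mathcal G$ is onto. It suffices to show that the $K^0(Y)$-linear map $\mathcal M\to K^0(T^*Y)$ has torsion kernel.

Let $\Sigma$ be the signature module, and let an underline denote the underlying vector bundle. There is an isomorphism of Clifford modules
$$\underline\Sigma\otimes W\cong\underline W\otimes\Sigma.$$
Indeed, each module is locally a spinor bundle tensored with a coefficient bundle. Exchanging the two spinor factors is independent of the local choices.

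Thus $\underline\Sigma\cdot a=\underline a\cdot\Sigma$ for $a\in\mathcal M$. If $a$ maps to zero in $K^0(T^*Y)$, then $\underline a$ is torsion by (Q5). The class $\underline\Sigma$ has nonzero rank, so it is a unit in $K^0(Y)\otimes\mathbb Q$. Hence $a$ is torsion.

Consequently $\Theta$ vanishes on $\mathcal N\cap\mathcal G$. Extend it to $\mathcal N+\mathcal G$ by zero on $\mathcal G$. Since $\mathbb R$ is divisible, it extends further to $\widehat K$. ∎

## 8. Reduction to Clifford symbols

A *linear symbol* will mean a Hermitian symbol on $X$ that is linear in $\xi$ and invertible for $\xi\ne0$. Theorem 2(a) concerns differential operators, so we need homotopies within this class.

**Proposition 8.1.** *For every linear symbol $p$ there are $k\ge1$, Clifford symbols $c_0,c_1$ and a linear symbol $\ell$ such that*
$$p^{\oplus k}\oplus c_0\oplus\ell\qquad\text{and}\qquad c_1\oplus\ell$$
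*are joined by a piecewise smooth path of linear symbols, after a unitary identification of the bundles.*

*Proof.* Embed $X$ in $\mathbb R^N$ and use the induced metric, so that $T^*X\subset X\times\mathbb R^N$. Fix a constant Clifford symbol $c$ for $\mathbb R^N$, acting on $\mathbb C^r$. For an invertible Hermitian symbol $q$ on $S^*X$, let $[q]\in K^0(S^*X)$ be the class of its positive eigenbundle.

*Step 1: K-theory.* We claim that, for suitable $k\ge1$ and Clifford symbols $c_0,c_1$,
$$k[p]+[c_0]=[c_1]\quad\text{modulo pullbacks from }K^0(X).\tag{8.1}$$

Let $n$ be even. The antipodal map $\alpha$ preserves fibre orientations. It acts trivially on the base terms of the rational Gysin sequence, taken with orientation coefficients if necessary. So $(\alpha^*-1)^2=0$ on $H^*(S^*X;\mathbb Q)$. Since $\alpha^2=1$, it follows that $\alpha^*=1$. As $p$ is odd, $[p]+\alpha^*[p]=[E]$. Hence $2[p]-[E]$ is torsion, which proves (8.1).

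Let $n$ be odd and $X$ oriented. Let $c'$ be the Clifford symbol on the $+1$ eigenbundle of the normalized volume element in the complex Clifford bundle. On each fibre $S^{n-1}$, the class $[c']$ is a positive multiple of a half-spinor bundle. Its top Chern character is therefore nonzero. By Leray–Hirsch, $1$ and $[c']$ generate $K^0(S^*X)\otimes\mathbb Q$ over $K^0(X)\otimes\mathbb Q$. Twists of $c'$ are Clifford symbols, so (8.1) follows.

If $n$ is odd and $X$ is not orientable, apply this on the orientation cover and take direct images. Direct image preserves Clifford symbols and pullbacks from the base. Pullback to the cover followed by direct image is rationally multiplication by 2. This proves (8.1) in all cases.

Isomorphic subbundles of a trivial bundle of sufficiently large rank are homotopic. So (8.1) gives a homotopy of invertible Hermitian symbols on $S^*X$,
$$p^{\oplus k}\oplus c_0\oplus e_0\ \simeq\ c_1\oplus e_1.\tag{8.2}$$
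Here $e_0,e_1$ are Hermitian involutions independent of $\xi$, and the total bundle is trivial.

*Step 2: making the homotopy odd.* Split a symbol into its odd and even parts in $\xi$, and put
$$\widetilde q=q_{\rm odd}\otimes1+q_{\rm even}\otimes c(\xi).$$
This symbol is odd and Hermitian. On the two eigenspaces of $c(\xi)$ it equals $q(\xi)$ and $-q(-\xi)$, so it is invertible when $q$ is.

For odd $q$ we have $\widetilde q=q^{\oplus r}$. Also $\widetilde e_i=e_i\otimes c$ is a Clifford symbol. Apply this construction to (8.2), and rename $k,c_0,c_1$. We obtain a homotopy $q_t$ of odd invertible Hermitian $M\times M$ symbols with
$$q_0=p^{\oplus k}\oplus c_0,\qquad q_1=c_1.$$

*Step 3: making it linear.* We may assume that, on $|\xi|=1$,
$$q_t=(1-t)q_0+tq_1+\sum_\nu a_\nu f_\nu(\xi)^{j+2}.\tag{8.3}$$
Here the sum is finite, $j\ge1$ is odd, and the $f_\nu$ are real linear forms. The $a_\nu$ are smooth Hermitian matrix functions on $[0,1]\times X$ that vanish at $t=0,1$.

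To arrange this, approximate $q_t-(1-t)q_0-tq_1$ uniformly by a polynomial, and take its odd Hermitian part. Make it homogeneous in $\xi$ using powers of $|\xi|^2$, and subtract the linear interpolation of its values at $t=0,1$. Finally, powers of linear forms span the homogeneous polynomials. A close enough approximation preserves invertibility.

Let $\mathsf N$ be the nilpotent shift on $\mathbb C^{j+1}$, with orthonormal basis $v_0,\dots,v_j$ and $\mathsf Nv_i=v_{i+1}$ for $i<j$. Put
$$g_\nu(\xi)=c(\xi)\otimes1-f_\nu(\xi)\,1\otimes\mathsf N,\qquad\ell_\nu=\begin{pmatrix}0&g_\nu^*\\g_\nu&0\end{pmatrix}\otimes1_M.$$
On $|\xi|=1$,
$$g_\nu^{-1}=\sum_{i=0}^jf_\nu^i\,c^{i+1}\otimes\mathsf N^i.$$
In particular, $\ell_\nu$ is a linear symbol. Fix a unit vector $e\in\mathbb C^r$. Since $j+1$ is even,
$$\langle g_\nu^{-1}(e\otimes v_0),e\otimes v_j\rangle=f_\nu^j.$$

Define a map $b_\nu$, linear in $\xi$, by
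$$b_\nu w=f_\nu(\xi)\bigl(e\otimes v_j\otimes w,\ -\tfrac12e\otimes v_0\otimes a_\nu w\bigr),\qquad w\in\mathbb C^M.$$
Then $b_\nu^*\ell_\nu^{-1}b_\nu=-a_\nu f_\nu^{j+2}$ on $|\xi|=1$. Put $\ell=\bigoplus\ell_\nu$, and let $b$ be the column of the $b_\nu$. The matrix
$$\begin{pmatrix}(1-t)q_0+tq_1&b^*\\b&\ell\end{pmatrix}$$
is Hermitian and linear in $\xi$. Its Schur complement on $|\xi|=1$ is (8.3), so it is a linear symbol.

At $t=0,1$ we have $b^*\ell^{-1}b=0$. There we can scale $b$ to zero without losing invertibility. This joins $q_0\oplus\ell$ to $q_1\oplus\ell$. ∎

### Proof of Theorem 2(b)

For an admissible unitary full symbol $U$, put
$$\mathcal R(D,U)=\pi\rho(D,U)-\Theta(U).$$
By Theorem 2(a) and Proposition 7.1, this is constant in smooth families. By (5.1), it is independent of $U$.

The choice $U=-(T^\circ)^{-1}$ is always available and depends smoothly on $D$. Every path of linear symbols lifts to a path of formally self-adjoint operators with prescribed endpoints. Hence $\mathcal R$ depends only on the homotopy class of the linear symbol $p$. It is additive under direct sums and invariant under unitary bundle isomorphisms.

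For a Clifford symbol, the deformation in §6 leads to a pair $(D_0,-iV_W^{-1})$ for which both $\rho$ and $\Theta$ vanish. So $\mathcal R$ vanishes on Clifford symbols. Proposition 8.1 now gives $k\mathcal R(p)+\mathcal R(\ell)=\mathcal R(\ell)$. Therefore
$$\pi\rho(D,U)=\Theta(U).\tag{8.4}$$

The same paths show that $[U]\in K^0(T^*Y)$ is an additive homotopy invariant of $p$. For Clifford symbols it is the class of a Dirac phase, and these classes form a group. By Proposition 8.1, $k[U]=[V_W]$ for some $k$ and $W$. This gives a path as in the statement.

For every such path, Proposition 7.1 gives $\vartheta(V_\bullet)=k\Theta(U)$. Together with (8.4), this completes the proof of Theorem 2. ∎

## 9. Proof of Theorem 4

Put $\lambda=\mu^2$. Now let $(R,K)$ be the inverse of the Dirichlet problem for $P+\lambda$. Let $\Delta$ be a connection Laplacian on $E|_Y$, and set
$$\Lambda=(\Delta+\lambda)^{1/2},\qquad N=-\gamma\partial_xK,\qquad M=\gamma\partial_xR\varphi K.$$
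These families are strongly polyhomogeneous of orders $1,1,-1$. Each $\lambda$-derivative lowers their orders by 2; for $N$ and $M$ this follows from $\partial_\lambda R=-R^2$ and $\partial_\lambda K=-RK$.

The model equation on the half-line gives $\sigma(N)=(\sigma(P')+\mu^2)^{1/2}$. At $\xi=0$ it also gives
$$\sigma(M)=\varphi|_Y\int_0^\infty e^{-2\mu x}dx=\frac{\varphi|_Y}{2\mu}.$$
By (3.1), for all $k\ge0$,
$$\partial_\lambda^k(N-\Lambda)\in\Psi^{1,-2k},\qquad\partial_\lambda^k(M-\tfrac12\varphi\Lambda^{-1})\in\Psi^{1,-2-2k}.\tag{9.1}$$
Moreover, $[\Lambda,\Pi_2]=[\Lambda-\mu,\Pi_2]\in\Psi^{1,0}$. The product and inverse rules for commutators give $[\Lambda^j,\Pi_2]\in\Psi^{1,j-1}$ for every integer $j$.

Define
$$S=\Pi_2(N-B)\Pi_2+\Pi_1\Lambda\Pi_1.$$
Then
$$S-\Lambda=\Pi_2(N-\Lambda-B)\Pi_2-\Pi_1[\Lambda,\Pi_2]-\Pi_2[\Lambda,\Pi_1],$$
and therefore
$$\partial_\lambda^k(S-\Lambda)\in\Psi^{1,-2k}.\tag{9.2}$$

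By hypothesis, the principal symbol of $S$ is invertible. Lemma 3.1, applied to $1-\Lambda^{-1}S$, shows that $S$ is invertible for large $\mu$, with $S^{-1}\in\Psi^{0,-1}$. Differentiation gives $\partial_\lambda^kS^{-1}\in\Psi^{0,-1-2k}$.

The operator $S$ commutes exactly with $\Pi_2$. For $u=Rf+K\psi$, the two boundary conditions are therefore equivalent to $S\psi=\Pi_2\gamma\partial_xRf$. Thus
$$(\mathbf P+\lambda)^{-1}=R+KS^{-1}\Pi_2\gamma\partial_xR.$$
Put $\delta_\lambda=\frac1{(m-1)!}(-\partial_\lambda)^{m-1}$. Cyclic permutation, as in (4.5), gives
$$\operatorname{Tr}\varphi(\mathbf P+\lambda)^{-m}=\operatorname{Tr}\varphi R^m+\tfrac12\operatorname{Tr}\bigl(\Pi_2\varphi(\Delta+\lambda)^{-m}\bigr)+\operatorname{Tr}\delta_\lambda Q,$$
where
$$\begin{aligned}Q&=S^{-1}\Pi_2M-\tfrac12\Lambda^{-1}\Pi_2\varphi\Lambda^{-1}\\&=S^{-1}(\Lambda-S)\Lambda^{-1}\Pi_2M+\Lambda^{-1}\Pi_2(M-\tfrac12\varphi\Lambda^{-1}).\end{aligned}$$

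The first trace has an expansion in pure powers, by (Q2). By (9.1) and (9.2), $\delta_\lambda Q\in\Psi^{1,-1-2m}$. So Lemma 3.2(a) expands the third trace in pure powers, with the required remainder.

The middle trace is on the closed manifold $Y$. By [GS, Theorem 2.7] (see also [G05, (1.1)–(1.6)]), it has an expansion in powers and logarithms whose first logarithmic term is
$$\tfrac14\operatorname{res}(\varphi\Pi_2)\,\lambda^{-m}\log\lambda.$$
This proves the expansion. For $\varphi=1$ that term vanishes by (Q1), and the Mellin transform gives regularity of $\zeta(\mathbf P,s)$ at 0. ∎
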